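\documentclass{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{recentprogress}{Recent Progress}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\DHL}{\operatorname{DHL}}

\title{\large\bfseries\MakeUppercase{The Maynard--Tao constant in every dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the variational constant of the Maynard--Tao sieve satisfies
$M_k-M_{k-1}\le 1/k$. This turns asymptotic lower bounds for $M_k-\log k$ into
bounds valid in every dimension. With a new trial function, we obtain
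\[
 M_k>\log k-0.2673\qquad\text{for all }k\ge1,
\]
which improves both the constant and the range in Lewulis's estimate
$M_k\ge\log k-0.273572+o(1)$. We also prove that
$M_k\le\log k-0.135+O(1/\log k)$, and that
$\liminf_{n\to\infty}(p_{n+m}-p_n)<6.2\,m\exp(600m/157)$ for every $m\ge6$.
\end{abstract}

\section{Introduction}

Let $H_m:=\liminf_{n\to\infty}(p_{n+m}-p_n)$. Zhang \cite{Zhang} proved that
$H_1$ is finite. Maynard \cite{Maynard}, and independently Tao, extended this to
all $m$ by reducing the problem to the growth of a variational constant $M_k$.
The Polymath8b project \cite{PM8b} showed that
\begin{equation}\label{polymath}
 \log k-O(1)\le M_k\le\frac{k}{k-1}\log k,
\end{equation}
and that $H_m\ll m\exp(600m/157)$. The exponent $600/157=3.8216\ldots$ was
lowered to $3.815$ by Baker and Irving \cite{BI} and to $3.8075$ by Stadlmann
\cite{St1}. The implied constants in these results are not specified.

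\begin{recentprogress}
Roeling \cite{Roeling} certified that $M_k\ge\log k-0.307$ for
$100\le k\le1.88\cdot10^9$, and obtained an asymptotic bound with a constant of
about $0.3343$. Lewulis \cite[Theorem 3]{Lewulis} proved that
\begin{equation}\label{lewulis}
 M_k\ge\log k-0.273572+o(1),
\end{equation}
and raised the possibility of extending his theorem to all $k$. Both papers give
numerical bounds for $H_2,\dots,H_5$. According to \cite{Lewulis}, a preprint of
Kapila improves these four bounds further, reaching $H_2\le20\,370$.
\end{recentprogress}

\subsection*{From primes to functional optimization}

For $a>0$, let $a\cdot\RR_k$ be the set of $t\in[0,\infty)^k$ with
$t_1+\dots+t_k\le a$, and put $\RR_k:=1\cdot\RR_k$. Functions on a simplex are
real-valued and extended by zero.

\begin{defi}[Variational quotient]
For $F\in L^2(a\cdot\RR_k)$ put
\[
 I(F):=\int F^2,\qquad
 \JJ(F):=\sum_{i=1}^k\int\Big(\int F\,dt_i\Big)^2\prod_{j\ne i}dt_j .
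\]
Then $M_k$ is the supremum of $\JJ(F)/I(F)$ over non-zero symmetric
$F\in L^2(\RR_k)$. In particular, $M_1=1$.
\end{defi}

\begin{defi}[Prime tuples]
A tuple of integers $h_1<\dots<h_k$ is admissible if it misses a residue class
modulo every prime. We write $\DHL[k,j]$ for the claim that every admissible
$k$-tuple has infinitely many translates containing at least $j$ primes.
\end{defi}

The link between the two notions is \cite[Theorem 22]{PM8b}, combined with the
Bombieri--Vinogradov theorem:
\begin{equation}\label{criterion}
 M_k>4m\quad\Longrightarrow\quad\DHL[k,m+1].
\end{equation}

\subsection*{Sources of improvements}

One could try to remove the $o(1)$ from \eqref{lewulis} by tracking all the error
terms for a fixed trial function. We avoid this by comparing the extremal
problems in consecutive dimensions. Write $\hh_k:=1+\frac12+\dots+\frac1k$ and
$\hh_0:=0$, and let $\gamma$ be Euler's constant.

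\begin{thm}\label{increments}
For every $k\ge2$ we have $0\le M_k-M_{k-1}\le1/k$.
\end{thm}

Thus $\hh_k-M_k$ is non-decreasing, and its limit controls all its terms. If we
put $\lambda:=\lim_{k\to\infty}(\log k-M_k)$, then
\begin{equation}\label{allk}
 M_k\ge\hh_k-\gamma-\lambda>\log k-\lambda\qquad(k\ge1).
\end{equation}
So the best asymptotic constant is also the best constant valid for all $k$. Our
main result follows by estimating it.

\begin{thm}\label{main}
We have $\lambda<\gamma-0.31=0.26721\ldots$. In particular,
\[
 M_k>\log k-0.2673\qquad\text{for every }k\ge1,
\]
and $\DHL[k,m+1]$ holds whenever $m\ge1$ and $k\ge\exp(4m+0.2673)$.
\end{thm}

The upper bound in \eqref{polymath} gives only $\lambda\ge0$. The next result
closes about half of the remaining gap.

\begin{thm}\label{upper}
For $k\ge2$ we have $M_k\le\log k-0.135+O(1/\log k)$. Hence $\lambda\ge0.135$.
\end{thm}

The estimate behind Theorem \ref{increments} also lets us shrink the support of a
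nearly optimal function at a small cost. The equidistribution theorem of
\cite{PM8a} then applies, and gives the Polymath8b exponent with an explicit
constant.

\begin{thm}\label{gaps}
Let $m\ge6$. Then $\DHL[k,m+1]$ holds for all $k\ge\exp(600m/157+0.3)$, and
\[
 H_m<6.2\,m\exp(600m/157).
\]
For example, $H_6<3.4\cdot10^{11}$.
\end{thm}

This takes over where the numerical bounds above stop. We claim no new bound on
$H_m$ for $m\le5$, and the bound of \cite{St1} is stronger once $m$ is large
enough.

\subsection*{AI declaration}

This paper was written by a language model without numerical software. The only
substantial computation is Table \ref{values}, which lists seventeen values of an
elementary function. They were evaluated directly, without interval arithmetic.
A second, independent calculation is reported in Section \ref{numerics}.

\section{Initial reduction}

Given any $F$, consider the root mean square of the $k!$ functions obtained by
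permuting its variables. This function is symmetric and non-negative. It has the
same value of $I$, and by Minkowski's inequality its value of $\JJ$ is no
smaller. After a dilation, we conclude that
\begin{equation}\label{scaling}
 \JJ(F)\le aM_k\,I(F)\qquad\text{for all }F\in L^2(a\cdot\RR_k).
\end{equation}
We also have $M_k\ge M_{k-1}$. To see this, multiply a function on
$(1-\eta)\cdot\RR_{k-1}$ by the indicator of $0\le t_k\le\eta$, and let
$\eta\to0$.

For $F$ on $\RR_k$, write $F_x$ for the section $F(t_1,\dots,t_{k-1},x)$. All
norms are $L^2$ norms. The next lemma is an analogue of the pull-through bounds
for soft bosons in quantum field theory (see, for example, \cite{Frohlich}).

\begin{lemma}[Sections]\label{sections}
Let $k\ge2$ and $\eta>0$. There are a symmetric $F\ge0$ on $\RR_k$ with $I(F)=1$
and $\JJ(F)\ge M_k-\eta$, and a function $\xi\ge0$ on $[0,1]$ with
$\|\xi\|\le\eta$, such that
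\[
 \big(M_k-(1-x)M_{k-1}\big)\|F_x\|\le\sqrt{M_k/k}+\xi(x)
 \qquad\text{for almost all }x\in[0,1].
\]
\end{lemma}

\begin{proof}
Define $TF:=\sum_i\int F\,dt_i$, restricted to $\RR_k$. This operator is
self-adjoint and $\langle TF,F\rangle=\JJ(F)$, so $0\le T\le M_k$. If $I(F)=1$,
then $Z:=M_kF-TF$ satisfies $\|Z\|^2\le M_k(M_k-\JJ(F))$. We can therefore choose
a symmetric $F\ge0$ with $I(F)=1$, $\JJ(F)\ge M_k-\eta$ and $\|Z\|\le\eta$.

Put $G:=\int_0^1F_x\,dx$. By symmetry, $k\|G\|^2=\JJ(F)\le M_k$. Restrict the
definition of $Z$ to $t_k=x$ and take the inner product with $F_x$. This gives
\[
 M_k\|F_x\|^2=\JJ(F_x)+\langle G,F_x\rangle+\langle Z_x,F_x\rangle,
\]
where $\JJ(F_x)$ is the functional in $k-1$ variables. The section $F_x$ is
supported on $(1-x)\cdot\RR_{k-1}$, so $\JJ(F_x)\le(1-x)M_{k-1}\|F_x\|^2$ by
\eqref{scaling}. The Cauchy--Schwarz inequality gives the claim with
$\xi(x):=\|Z_x\|$.
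\end{proof}

\subsection*{Proof of Theorem \ref{increments}}

We may assume that $\Delta:=M_k-M_{k-1}$ is positive. The factor on the left in
Lemma \ref{sections} is $\Delta+xM_{k-1}$, and
\[
 \int_0^1\frac{dx}{(\Delta+xM_{k-1})^2}=\frac1{\Delta M_k}.
\]
Divide by this factor and take the norm in $x$. We get
\[
 1\le\sqrt{\frac{M_k}{k}}\cdot\frac1{\sqrt{\Delta M_k}}+\frac\eta\Delta .
\]
Letting $\eta\to0$ gives $k\Delta\le1$. \qed

\medskip
For upper bounds we use the weighted Cauchy--Schwarz method of \cite{PM8b}.

\begin{lemma}\label{CS}
Let $w_1,\dots,w_k,N$ be positive measurable functions on $a\cdot\RR_k$, with
$\sum_iw_i\le N$ on the support of $F$. Suppose that $\int(N/w_i)\,dt_i\le U$ for
every $i$ and all values of the other coordinates. Then $\JJ(F)\le U\,I(F)$.
\end{lemma}

\begin{proof}
We have $(\int F\,dt_i)^2\le U\int F^2w_iN^{-1}\,dt_i$. Integrate over the other
coordinates and sum over $i$.
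\end{proof}

\section{Asymptotic behaviour}

From now on $L:=\log k$. Our trial functions are products of reciprocals, as in
\cite{Maynard,PM8b}. We combine the polynomial factor of Lewulis \cite{Lewulis}
with a bounded shift of the scale. For the pure product, such a shift and the
stable limit law were studied by Roeling \cite{Roeling}.

Let $u_1,u_2,\dots$ be independent random variables with density $(1+u)^{-2}$ on
$[0,\infty)$. For small $z$ with $\operatorname{Re}z\ge0$, the expansion of the
exponential integral gives
\[
 \E e^{-zu_1}=1-ze^zE_1(z)=1+z(\log z+\gamma)+O\big(|z|^2\log(1/|z|)\big).
\]
Put
\[
 a:=L-\gamma+\tfrac14,\qquad S_k:=a-(u_1+\dots+u_{k-1})/k .
\]
Then $\E e^{zS_k}\to e^{z/4}z^z$ for $\operatorname{Re}z\ge0$. Hence $S_k$
converges in distribution to a variable $S$ with
\begin{equation}\label{laplace}
 \E e^{zS}=e^{z/4}z^z\qquad(\operatorname{Re}z\ge0).
\end{equation}
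In other words, $\frac14-S$ has the Landau distribution. The right side of
\eqref{laplace} decays exponentially on vertical lines, so $S$ has a bounded
density. We write $\E_+f:=\E[f(S)\mathbf 1_{S>0}]$.

Let $\HH$ be the linear operator on polynomials with $\HH s^n=\hh_ns^n$, which
also appears in \cite{Lewulis}. Equivalently,
$(\HH Q)(s)=\int_0^s(Q(s)-Q(s-x))\,dx/x$.

\begin{lemma}\label{reduction}
Let $Q$ be a real polynomial, and put
\begin{equation}\label{defP}
 P(s):=(2s-1.94)\,Q(s)^2-2\,\HH(Q^2)(s)+2\,Q(s)\,(\HH Q)(s).
\end{equation}
If $\E_+P<0$, then $\lambda<\gamma-0.31$.
\end{lemma}

\begin{proof}
First let $\phi$ be a compactly supported Lipschitz function on $\mathbf R$ which
vanishes on $(-\infty,0]$ and has $\E_+\phi^2>0$. On $a\cdot\RR_k$ take
\[
 F(x):=\phi(a-x_1-\dots-x_k)\prod_{i=1}^k\frac{\sqrt k}{1+kx_i}.
\]
The square of the product is the joint density of the variables $u_i/k$. Hence
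\[
 I(F)=\E\,\phi(S_k-u_k/k)^2=\E\,\phi(S_k)^2+O(L/k),\qquad
 \JJ(F)=\E\Big(\int_0^\infty\frac{\phi(S_k-x)}{x+1/k}\,dx\Big)^2 .
\]
The inner integral is $L\phi(S_k)+(A\phi)(S_k)+O(L/k)$, where
\[
 (A\phi)(s):=\int_0^\infty\big(\phi(s-x)-\phi(s)\mathbf 1_{x<1}\big)\frac{dx}x
\]
is bounded and continuous. Therefore
\[
 \frac{\JJ(F)}{I(F)}=L^2+2L\,\frac{\E_+(\phi\,A\phi)}{\E_+\phi^2}+o(L).
\]
Dividing by $a$ and using \eqref{scaling}, we obtain
\begin{equation}\label{limit}
 \lambda\,\E_+\phi^2\le\big(\tfrac14-\gamma\big)\E_+\phi^2-2\,\E_+(\phi\,A\phi).
\end{equation}

Now take $\phi(s)=Q(s)\min\{1,s/\eta,(2-\eta s)_+\}$ for $s>0$, and let
$\eta\to0$. For $s>0$ we have $(A\phi)(s)\to Q(s)\log s-(\HH Q)(s)$. Uniformly in
$\eta<1$, both $\phi$ and $A\phi$ are bounded by a polynomial times
$1+|\log s|$. By dominated convergence, \eqref{limit} becomes
\begin{equation}\label{limitQ}
 \lambda\,\E_+Q^2\le\big(\tfrac14-\gamma\big)\E_+Q^2
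 -2\,\E_+(Q^2\log s)+2\,\E_+(Q\,\HH Q).
\end{equation}

It remains to remove the logarithm. For $\nu>-1$, Fourier inversion in
\eqref{laplace} gives
\[
 \E_+s^\nu=\frac{\Gamma(\nu+1)}{2\pi i}\int_{1-i\infty}^{1+i\infty}
 e^{z/4}z^{z-\nu-1}\,dz .
\]
Differentiate at $\nu=n$, using $(\Gamma'/\Gamma)(n+1)=\hh_n-\gamma$. The
function $\big(\frac54+\log z-\frac{n+1}z\big)e^{z/4}z^{z-n-1}$ is the derivative
of $e^{z/4}z^{z-n-1}$, so its integral vanishes. It follows that
\[
 \E_+(s^n\log s)=\big(\hh_n-\gamma+\tfrac54\big)\E_+s^n-\E_+s^{n+1}.
\]
Substituting this into \eqref{limitQ} gives
$(\lambda-\gamma+0.31)\,\E_+Q^2\le\E_+P$.
\end{proof}

\section{Numerical calculations}\label{numerics}

In this section we prove Theorem \ref{main}. We choose
\[
 Q(s)=1+3s-2.57s^2+0.9s^3-0.12s^4 .
\]
Then \eqref{defP} gives $P(s)=\sum_{n=0}^9b_ns^n/n!$, with the exact coefficients
\begin{align*}
 (b_0,\dots,b_4)&=(-1.94,\ -15.64,\ 6.4432,\ 292.9968,\ -1547.270944),\\
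 (b_5,\dots,b_9)&=(4880.9328,\ -10995.20064,\ 17875.6416,\ -19281.43872,\ 10450.944).
\end{align*}

We reduce $\E_+P$ to a short sum. Put $f(y):=\E[P(S+y)\mathbf 1_{S+y>0}]$, so that
$f(0)=\E_+P$. By \eqref{laplace}, for $\operatorname{Re}z>0$,
\[
 \int_{-\infty}^\infty f(y)e^{-zy}\,dy=g(z):=e^{z/4}z^z\sum_{n=0}^9b_nz^{-n-1}.
\]
Both $e^{-4y}f(y)$ and its Fourier transform are continuous and decay
exponentially. Poisson summation therefore gives
\begin{equation}\label{poisson}
 \sum_{l\in\mathbf Z}e^{-8\pi l}f(2\pi l)=\frac1{2\pi}\sum_{j\in\mathbf Z}g(4+ij).
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{rr@{\qquad\qquad}rr@{\qquad\qquad}rr}
\toprule
$j$&$\operatorname{Re}g(4+ij)$&$j$&$\operatorname{Re}g(4+ij)$&$j$&$\operatorname{Re}g(4+ij)$\\
\midrule
0&$-694.90470$&6&$10.37459$&12&$-0.00275$\\
1&$439.79080$&7&$-3.12967$&13&$0.00114$\\
2&$-43.24135$&8&$0.84815$&14&$-0.00027$\\
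3&$-97.99844$&9&$-0.19438$&15&$0.00002$\\
4&$71.44670$&10&$0.03047$&16&$0.00001$\\
5&$-30.47441$&11&$0.00075$&&\\
\bottomrule
\end{tabular}
\caption{The terms of \eqref{poisson}, each with error less than $10^{-5}$.}
\label{values}
\end{table}

\begin{itemize}
\item \emph{The terms $l\ne0$.} For $s\ge0$ we have $|P(s)|\le2\cdot10^4e^s$.
Hence $|f(y)|\le2\cdot10^4e^{\sigma/4}\sigma^\sigma e^{\sigma y}$ for every
$\sigma\ge1$. Take $\sigma=1$ for $l>0$ and $\sigma=20$ for $l<0$. These terms
contribute at most
\[
 2\cdot10^4\sum_{l\ge1}\big(e^{1/4}e^{-6\pi l}+e^520^{20}e^{-32\pi l}\big)
 <1.7\cdot10^{-4}
\]
in absolute value.
\item \emph{The terms $|j|\ge17$.} For $z=4+ij$ we have
$|e^{z/4}z^z|=e|z|^4e^{-|j|\arctan(|j|/4)}$. In this range
$\sum_n|b_n||z|^{3-n}\le4|j|^3$, so $|g(z)|\le4e|j|^3e^{-1.339|j|}$. The sum of
these bounds is less than $3\cdot10^{-5}$.
\item \emph{The terms $|j|\le16$.} Since $g(\bar z)=\overline{g(z)}$, Table
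\ref{values} shows that their sum is $-0.00198$, with error at most
$33\cdot10^{-5}$.
\end{itemize}
Altogether,
\[
 \E_+P<-\frac{0.00162}{2\pi}+1.7\cdot10^{-4}<0 .
\]
Lemma \ref{reduction} gives $\lambda<\gamma-0.31$. The rest of Theorem \ref{main}
follows from \eqref{allk} and \eqref{criterion}. \qed

\medskip
As a check, which is not part of the proof, we also integrated $P$ against the
Landau density using the rational approximations of \cite{KS}. This gives
$\E_+P\approx-3.16\cdot10^{-4}$, while Table \ref{values} gives
$-3.15\cdot10^{-4}$.

\section{The upper bound}

The weights used to prove \eqref{polymath} depend only on $t_i$ and on
$t_1+\dots+t_k$. To prove Theorem \ref{upper}, we let them depend also on the sum
of the large coordinates. For $c,y\ge0$ put
\begin{gather*}
 \beta(c):=\min\{1,1.7/c\},\qquad
 \varepsilon(c):=\min\{(c-1.6)_+,\,0.1,\,2/c\},\\
 r_c(y):=1-\beta(c)\big(\tfrac12-y\big)_+
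 +\varepsilon(c)\min\big\{1,20\big(y-\tfrac12\big)_+\big\},
\end{gather*}
with $\beta(0)=1$ and $\varepsilon(0)=0$. Thus $\frac12\le r_c\le1.1$. For
$0<s\le c$ define
\begin{gather*}
 V(s):=s-1-\log s,\qquad D(s,c):=(c-s)\Big(1-\frac1{r_c(s)}\Big),\\
 \Phi(s,c):=V(s)+D(s,c)+\int_0^{(s-1/2)_+}\frac{1-r_c(y)}{s-y}\,dy .
\end{gather*}
Since $r_c(s)-1$ and its partial derivatives are $O(1/(1+c))$, the function $D$
is Lipschitz. It satisfies $|D|\le2$.

\begin{lemma}\label{Phi}
If $s>0$, and either $c=s$ or $c\ge s+\frac12$, then $\Phi(s,c)\ge0.135$.
\end{lemma}

\begin{proof}
\emph{The case $s\le\frac12$.} Put $u:=1-2s$ and $b:=\beta(c)/2$. Then
$r_c(s)=1-bu$, $bc\le0.85$, and
$V(s)=\log2-\frac12+\frac u2+\sum_{n\ge2}u^n/n$. Hence
\[
 (1-bu)(\Phi-0.135)\ge(1-bu)(V(s)-0.135)-0.85u+\tfrac12bu(1-u).
\]
The right side is linear in $b\in[0,\frac12]$. At the two endpoints it is at least
\[
 0.058-0.35u+\tfrac12u^2+\tfrac13u^3\qquad\text{and}\qquad
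 0.058-0.13u+\tfrac16u^4,
\]
respectively. The minima of these polynomials on $[0,1]$ exceed $0.006$ and
$0.001$.

\emph{The case $\frac12\le s\le0.55$.} Here $\Phi\ge V(0.55)>0.147$.

\emph{The case $s\ge0.55$, $c\ge20$.} The integral is at least
$-0.1\log_+(2s-1)$. If $s\le3$, then $D=2(c-s)/(c+2)>1.5$, which suffices. If
$s\ge3$, then $\Phi\ge V(s)-0.1\log(2s-1)>0.7$.

In the remaining range, $s\ge0.55$ and $c\le20$. Since $\Phi$ is concave as a
function of $\varepsilon$, it is enough to consider
\[
 \text{(i) }\ \varepsilon=0,\ \beta=1;\qquad\qquad
 \text{(ii) }\ \varepsilon=0.1,\ c\ge1.6 .
\]
In (i) we have $D=0$, and in (ii) we have $D=(c-s)/11$.

\emph{The case $0.55\le s\le1$.} The integral equals
$\beta\cdot(s-\frac12)(1-\log2s)$. The function $V(s)+(s-\frac12)(1-\log2s)$ is
concave on $[\frac12,1]$ and exceeds $0.153$ at both ends. This settles (i). In
(ii), since $V\ge0$, we get $\Phi\ge0.153\,\beta(c)+(c-1)/11>0.2$.

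\emph{The case $s\ge1$.} Put $v(s):=3/(24s-4)$. By Jensen's inequality,
$\int_0^{1/2}(\frac12-y)(s-y)^{-1}dy\ge v(s)$. Hence
\begin{equation}\label{large-s}
 \Phi\ge V(s)+D(s,c)+\beta\,v(s)-\varepsilon\log(2s-1).
\end{equation}
The function $V+v$ is convex. At $s=1.15$ its value exceeds $0.1373$ and its
derivative lies in $(0,0.002)$. So $V+v>0.137$ for $s\ge1$, which settles (i).

Consider (ii). If $c=s$, the right side of \eqref{large-s} is increasing for
$s\ge1.6$ and exceeds $0.138$ at $s=1.6$. If $c\ge s+\frac12$, it is increasing in
$c$, because $|\beta'|v\le0.15/1.7<1/11$. Therefore
\[
 \Phi\ge V(s)+\beta\big(s+\tfrac12\big)v(s)+\tfrac1{22}-0.1\log(2s-1).
\]
For $s\le1.2$ this exceeds $V+v$. For $s\ge1.2$ it is convex, and at $s=1.35$ its
value exceeds $0.139$ and its derivative lies in $(0,0.01)$. So it exceeds
$0.137$ throughout.
\end{proof}

\subsection*{Proof of Theorem \ref{upper}}

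We may assume that $k$ is large. For $x\in L\cdot\RR_k$ put
\[
 s:=L-\sum_ix_i,\qquad c:=L-\sum_{x_i\le1/2}x_i .
\]
The difference $c-s$ is the sum of the coordinates exceeding $\frac12$, so it is
either zero or greater than $\frac12$. Take $w_i:=x_i+1/k$ if $x_i\le\frac12$, and
$w_i:=x_i/r_c(s)$ otherwise. Then
\[
 \sum_iw_i\le N(s,c):=L+1-s-D(s,c)\le L+3 .
\]
Fix all coordinates except $x_i$. Let $s,c$ now denote the values at $x_i=0$, and
put $s':=\min\{s,\frac12\}$. The integral in Lemma \ref{CS} is
\[
 \int_0^{s'}\frac{N(s-x,c-x)}{x+1/k}\,dx
 +\int_{s'}^sN(s-x,c)\,r_c(s-x)\frac{dx}x .
\]
If $s<e^{-4}$, this is at most $(L+3)\log(1+ke^{-4})\le L^2-L/2$. Otherwise,
since $D$ is Lipschitz, it is at most
\[
 N(s,c)(L+\log s')+L\int_{s'}^sr_c(s-x)\frac{dx}x+O(1+s)
 =L^2-L\,\Phi(s,c)+O(1+s).
\]
By Lemma \ref{Phi} and the trivial bound $\Phi\ge s/2-O(1)$, the last expression
is at most $L^2-0.135L+O(1)$. Lemma \ref{CS} gives the same bound for $LM_k$.
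\qed

\section{Explicit bounds for \texorpdfstring{$H_m$}{Hm}}

Let $\Omega(\tau,B)$ be the set of $t\in\RR_k$ with $\sum_{t_i>\tau}t_i\le B$.
Supports of this shape were used for $H_1$ by Stadlmann \cite{St2}, and dense
divisibility was exploited for the same problem in \cite{OAI}. Roeling
\cite{Roeling} suggested combining such arithmetic input with sharper bounds for
$M_k$. We first show that the restriction costs little.

\begin{lemma}\label{localize}
If $L\ge23.2$, there is a symmetric $F$ supported on
$\Omega\big(\frac1{16L},\frac{7.35}L\big)$ with $\JJ(F)>(L-0.281)\,I(F)$.
\end{lemma}

\begin{proof}
We use the IMS localization technique (compare \cite[Theorem 3.2]{CFKS}). Put
$\tau:=1/(16L)$, $y(t):=t\mathbf 1_{t\le\tau}$ and $c:=L(1-\sum_iy(t_i))$. Let
$\theta$ be $0$ for $c\le6.75$, be $\pi/2$ for $c\ge7.35$, and be linear in $c$
in between. Take $F$ from Lemma \ref{sections}, and put $F':=F\cos\theta$ and
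$F'':=F\sin\theta$. Then $I(F')+I(F'')=1$, and $F'$ has the required support.

If one coordinate changes from $t$ to $\tilde t$, and $\theta$ changes to
$\tilde\theta$, then
\[
 1-\cos\theta\cos\tilde\theta-\sin\theta\sin\tilde\theta
 \le\tfrac12(\theta-\tilde\theta)^2
 \le\frac{\pi^2L^2}{8\cdot0.6^2}\big(y(t)^2+y(\tilde t)^2\big).
\]
Let $G:=\int_0^1F_x\,dx$, so that $\|G\|^2\le M_k/k$. Since
$M_k-(1-x)M_{k-1}\ge xM_k$, Lemma \ref{sections} gives
\[
 \JJ(F)-\JJ(F')-\JJ(F'')
 \le\frac{\pi^2L^2k}{4\cdot0.6^2}\int_0^\tau x^2\langle G,F_x\rangle\,dx
 \le\frac{\pi^2L^2\tau^2}{8\cdot0.6^2}+O_k(\eta).
\]
The main term is less than $0.0134$. For small $\eta$, Theorem \ref{main} now gives
\begin{equation}\label{ims}
 \JJ(F')+\JJ(F'')>L-0.281 .
\end{equation}

To bound $\JJ(F'')$, pass to the variables $x_i=Lt_i$ and put $s:=L-\sum_ix_i$.
Take $w_i:=x_i+1/k$ if $x_i\le\frac1{16}$, and $w_i:=0.8x_i$ otherwise. On the
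support of $F''$,
\[
 \sum_iw_i\le L+1-0.2c-0.8s\le N:=L-0.35-0.8s .
\]
Fix the other coordinates, so that $x_i$ ranges over some interval $[0,\sigma]$.
Since $\log_+(16\sigma)\le\log26.24-1+\sigma/1.64$, we have
\[
 \int_0^\sigma\frac{dx_i}{w_i}\le\log(1+k/16)+1.25\log_+(16\sigma)
 \le L+0.062+0.763\sigma .
\]
Also $N=(L-0.35-0.8\sigma)+0.8x_i$ and $0.8x_i\le w_i$. Hence
\[
 \int_0^\sigma\frac N{w_i}\,dx_i
 \le(L-0.35-0.8\sigma)(L+0.062+0.763\sigma)+\sigma\le L(L-0.288),
\]
because the middle expression decreases in $\sigma\ge0$. By Lemma \ref{CS} and
rescaling, $\JJ(F'')\le(L-0.288)I(F'')$. Subtracting this from \eqref{ims} shows
that $F'$ is the required function.
\end{proof}

With $\Lambda$ the von Mangoldt function, put
\[
 \mathcal E(q,a):=\sum_{\substack{x\le n\le2x\\ n\equiv a\ (q)}}\Lambda(n)
 -\frac1{\varphi(q)}\sum_{\substack{x\le n\le2x\\(n,q)=1}}\Lambda(n).
\]
We need only the following two facts about $4$-tuply $y$-densely divisible
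integers \cite[Lemma 2.10(iv) and Theorem 2.4(i)]{PM8a}.
\begin{enumerate}
\item[(a)] Let $z\ge y\ge1$. A squarefree integer $q$ with no prime factor above
$z$, and with $\prod_{p\mid q,\,p\le y}p\ge z^4/y$, is $4$-tuply $y$-densely
divisible.
\item[(b)] Fix $A,\varpi,\delta>0$ with $600\varpi+180\delta<7$. Uniformly for
integers $a$ coprime to all primes up to $x$, we have
$\sum_q|\mathcal E(q,a)|\ll x\log^{-A}x$. Here $q\le x^{1/2+2\varpi+o(1)}$ runs
over squarefree $4$-tuply $x^\delta$-densely divisible integers.
\end{enumerate}

\begin{lemma}\label{sieve}
Let $\rho>\frac14$ and $0<\tau\le B$ satisfy $\rho(1+0.3\tau)<\frac{157}{600}$ and
$6\rho B<\frac12$. If a symmetric $F$ supported on $\Omega(\tau,B)$ has
$\rho\JJ(F)>m\,I(F)$, then $\DHL[k,m+1]$ holds.
\end{lemma}

\begin{proof}
By approximation in $L^2$, we may assume that $F$ is smooth. Fix an admissible
tuple. Put $R:=x^\rho$ and $W:=\prod_{p\le\log\log\log x}p$, and choose $n_0$ with
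every $n_0+h_i$ coprime to $W$. Let $\ell_{\mathbf d}\ll\log^kx$ be the sieve
coefficients attached to $F$ and $R$ in \cite[Proposition 4.1]{Maynard}. The
evaluation of the main terms there needs only $\rho<\frac12$. With the primes
weighted by $\Lambda$, it gives
\begin{multline*}
 \sum_{\substack{x\le n\le2x\\ n\equiv n_0\ (W)}}
 \Big(\sum_i\Lambda(n+h_i)-m\log3x\Big)
 \Big(\sum_{d_j\mid n+h_j\ \forall j}\ell_{\mathbf d}\Big)^2\\
 =\frac{\varphi(W)^k}{W^{k+1}}\,x(\log R)^k\log x\,
 \big(\rho\JJ(F)-m\,I(F)+o(1)\big)
 +O\Big(\sum_i\sum_{\mathbf d,\mathbf e}
 |\ell_{\mathbf d}\ell_{\mathbf e}\,\mathcal E(q,a)|\Big).
\end{multline*}
In the last sum, $d_i=e_i=1$ and $q=W\prod_j[d_j,e_j]\le Wx^{2\rho}$ is
squarefree. The class $a$ is $n_0+h_i$ modulo $W$, and $h_i-h_j$ modulo
$[d_j,e_j]$. Proper prime powers contribute $x^{1/2+o(1)}$ to the left side, so it
suffices to show that the error term is $O(x\log^{-A}x)$ for every $A$.

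Put $\varpi:=\rho-\frac14$, $\delta:=\rho\tau$ and $z:=x^{\rho B}$. Then
$600\varpi+180\delta<7$. The set $\Omega(\tau,B)$ is closed under decreasing a
coordinate, so it contains $(\log d_j/\log R)_j$ whenever $\ell_{\mathbf d}\ne0$.
Thus the primes above $x^\delta$ dividing $\prod_jd_j$ have product at most $z$,
and likewise for $\mathbf e$. If $q>z^6$, it follows from (a) that $q$ is covered
by (b). The moduli $q\le z^6=x^{6\rho B}$ are covered by the Bombieri--Vinogradov
theorem.

We handle the varying classes as in \cite{PM8b}. Fix $i$. For each prime
$p\le x$ not dividing $W$, choose $j(p)\ne i$ uniformly and independently. Let
$a^*\equiv h_i-h_{j(p)}\pmod p$ for these $p$, and $a^*\equiv n_0+h_i\pmod W$.
Each class $a$ above agrees with $a^*$ modulo $q$ with probability at least
$k^{-\omega(q)}$, where $\omega(q)$ is the number of prime factors of $q$. Each
$q$ comes from at most $(3k)^{\omega(q)}$ pairs $\mathbf d,\mathbf e$. So the
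error term is
\[
 \ll\log^{2k}x\cdot\E\sum_q(3k^2)^{\omega(q)}|\mathcal E(q,a^*)|,
\]
summed over the moduli that occur. The Cauchy--Schwarz inequality and the trivial
bound $\mathcal E(q,a^*)\ll x\log x/\varphi(q)$ remove the factor
$(3k^2)^{\omega(q)}$ at the cost of a fixed power of $\log x$. The two
distribution estimates then finish the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{gaps}}

Let $m\ge6$ and $L\ge600m/157+0.3$, so that $L>23.2$. Take
\[
 \tau=\frac1{16L},\qquad B=\frac{7.35}L,\qquad
 \rho=\frac{157}{600}\Big(1+\frac{0.019}L\Big)^{-1}.
\]
Then $\rho>\frac14$, $\rho(1+0.3\tau)<157/600$ and $6\rho B<0.498$. Since
$(L-0.3)(1+0.019/L)<L-0.281$, we also have $\rho(L-0.281)>m$. Lemmas
\ref{localize} and \ref{sieve} give $\DHL[k,m+1]$.

Now take the least such $k$. The first $k$ primes exceeding $k$ form an admissible
tuple, so $H_m<p_n$ with $n=k+\pi(k)$. By \cite{RS}, we have
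$\pi(k)<1.256k/\log k$, and $p_n<n(\log n+\log\log n-\frac12)$ for $n\ge20$.
Hence $n<1.055k$ and
\[
 H_m<1.18\,k\log k<6.2\,m\exp(600m/157).
\]
This completes the proof. \qed

\section{Further remarks}

\begin{itemize}
\item By \eqref{allk}, the optimal constant in Theorem \ref{main} is $\lambda$. We
have not determined its value, and prove only that $0.135\le\lambda<0.2673$.
\item Neither end of this interval was fully optimized. One can raise the degree
of $Q$, or let the weights in Section 5 depend on the coordinates at several
scales.
\item Theorem \ref{gaps} uses only the distribution estimates of \cite{PM8a}. We
expect that Lemma \ref{localize} can also be combined with those of
\cite{St2,OAI}, but we have not carried this out.
\end{itemize}

\end{document}
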